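\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pyr}{Pyr}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\begin{document}
\title[Monodromy groups of convex polytopes]
{Monodromy groups of convex polytopes and the intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 4$ we give a self-dual convex $d$-polytope with $d+3$ vertices
whose monodromy group is not a string C-group, and which has more than one minimal
regular cover. This settles in the negative the question whether monodromy groups
of convex polytopes always have the intersection property. No example has fewer
vertices or fewer facets. Our polytopes are iterated pyramids, and we determine
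exactly which iterated pyramids over a finite abstract polyhedron have a string
C-group as the monodromy group.
\end{abstract}

\maketitle

\section{Introduction and results}
It has long been known that a map on a surface is covered by a smallest regular map,
and that the automorphism group of the latter is the monodromy group of the former.
For abstract polytopes, in the sense of P.~McMullen and E.~Schulte \cite{MS02},
the corresponding theory was developed by B.~Monson, D.~Pellicer and G.~Williams
\cite{MPW14}. The \emph{monodromy group} $\Mon(P)$ of a $d$-polytope $P$, also called its
connection group, is generated by the permutations $r_0,\dots,r_{d-1}$ of the flags of
$P$, where $r_i$ changes the $i$-face of each flag and keeps its other faces.
It is a \emph{string C-group} if it has the \emph{intersection property}
\begin{equation}\label{eq:ip}
\langle r_i\mid i\in I\rangle\cap\langle r_i\mid i\in J\rangle
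=\langle r_i\mid i\in I\cap J\rangle,\qquad I,J\subseteq\{0,\dots,d-1\}.
\end{equation}
In this case $\Mon(P)$ is the group of a regular polytope, which is the unique minimal
regular cover of $P$ \cite[Prop.~3.16]{MPW14}.

Property \eqref{eq:ip} always holds for $d=3$ \cite[Cor.~6.2]{MPW14}.
In higher ranks a finite polytope still has finite regular covers \cite{MoS14}, but
\eqref{eq:ip} may fail. The best known example is the \emph{tomotope} \cite{MPW12},
an abstract $4$-polytope with infinitely many minimal regular covers. Further examples
occur among pyramids over regular toroidal maps, studied by Pellicer and Williams \cite{PW18}.
G.~Cunningham and Pellicer \cite[Problem~4]{CP18} ask for a characterisation of the
polytopes that satisfy \eqref{eq:ip}.

None of these examples is convex. The conjecture that \eqref{eq:ip} holds for every
\emph{convex} polytope goes back, as far as we know, to the work of L.~Berman, M.~Mixer,
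Monson, D.~Oliveros and Williams, cf.\ \cite{BMMOW14,BMOW15}.
It has been confirmed for a number of families, see Table~\ref{tab:known}, and we are not
aware of an earlier counterexample. Here we show that it is false in each dimension $d\geq 4$,
and find the least number of vertices, and of facets, of a counterexample.

Let $Q_0$ be the convex hull of the points
\[
(0,0,0),\quad(0,0,1),\quad(1,0,1),\quad(2,0,0),\quad(0,1,0),\quad(0,2,1),
\]
numbered $1,\dots,6$ in this order, cf.\ Fig.~\ref{fig:Q}.
We write $\Pyr^k R$ for the $k$-fold pyramid over a polytope $R$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={circle,draw,inner sep=2pt}]
\node (v1) at (0,0)     [label=180:$1$] {};
\node (v2) at (3,0)     [label=0:$2$]   {};
\node (v3) at (3,3)     [label=0:$3$]   {};
\node (v4) at (0,3)     [fill,label=180:$4$] {};
\node (v5) at (0.9,1.1) [label=290:$5$] {};
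\node (v6) at (2,1.7)   [fill,label=0:$6$]   {};
\draw (v1)--(v2)--(v3)--(v4)--(v1)--(v5)--(v6)--(v2);
\draw (v5)--(v4)--(v6)--(v3);
\end{tikzpicture}
\caption{The polyhedron $Q_0$; the vertices of degree $4$ are filled.\label{fig:Q}}
\end{figure}

\begin{theorem}\label{th:main}
Let $d\geq 4$ and $P_d:=\Pyr^{d-3}Q_0$. Then $P_d$ is a self-dual convex $d$-polytope with
$d+3$ vertices and $d+3$ facets, and $\Mon(P_d)$ is not a string C-group.
Moreover, $P_d$ has two non-isomorphic finite minimal regular covers.
\end{theorem}

The proof needs no machine computation. The claim on $\Mon(P_d)$ is established in
Section~\ref{sec:pyr}. For $d=4$ it comes down to a single relation, which we check
directly in Section~\ref{sec:four}. The covers are obtained in Section~\ref{sec:mix}
by the \emph{mix} construction of \cite[Sect.~7A]{MS02}.

The polytopes $P_d$ are as small as possible, by the following result,
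proved in Section~\ref{sec:small}.

\begin{theorem}\label{th:small}
Let $P$ be a convex $d$-polytope with at most $d+2$ vertices, or with at most $d+2$ facets.
Then $\Mon(P)$ is a string C-group.
\end{theorem}

\begin{table}[h]
\begin{tabular}{lcl}
\hline
convex $d$-polytopes & \eqref{eq:ip} & reference\\
\hline
$d\leq 3$ & holds & \cite{MPW14}\\
simple or simplicial & holds & cf.\ \cite[Sect.~6]{MPW14}\\
fully truncated simplices & holds & \cite{BMOW18}\\
prisms over polyhedra & holds & \cite{CMW}\\
iterated pyramids over simplicial polytopes & holds & Proposition~\ref{prop:simp}\\
at most $d+2$ vertices or facets & holds & Theorem~\ref{th:small}\\
$P_d$, for $d\geq 4$ & fails & Theorem~\ref{th:main}\\
\hline\\
\end{tabular}
\caption{The intersection property for convex polytopes.\label{tab:known}}
\end{table}

The failure of \eqref{eq:ip} for $P_d$ is an instance of a general criterion.
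Let $Q$ be a finite abstract polyhedron, and let $p$ and $q$ be the orders of $(r_0r_1)^3$ and
$(r_1r_2)^3$ in $\Mon(Q)$. In Section~\ref{sec:pyr} we attach to $Q$ an $S_4$-invariant
sublattice of $\ZZ^4$. Let $m(Q)$ be the order of a basis vector modulo this sublattice;
it divides both $p$ and $q$.

\begin{theorem}\label{th:crit}
Let $Q$ be a finite abstract polyhedron and $k\geq 1$. Then $\Mon(\Pyr^kQ)$ is a string
C-group if and only if $m(Q)=\gcd(p,q)$.
\end{theorem}

This solves the problem of Cunningham and Pellicer for iterated pyramids over finite
polyhedra. Note that the answer does not depend on $k$.

\section{Notation and preliminaries}
For abstract polytopes we follow \cite{MS02}; a convex polytope is identified with its face
lattice. Groups act on the right, and $x^y=y^{-1}xy$. Let
\[
W=W_d:=\langle r_0,\dots,r_{d-1}\mid r_i^2=1,\ (r_ir_j)^2=1\text{ for }|i-j|\geq 2\rangle .
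\]
This group acts on the flags of any $d$-polytope $P$. We denote the kernel by $N(P)$, so that
$\Mon(P)=W/N(P)$. Up to isomorphism, regular $d$-polytopes $R$ correspond to the normal
subgroups $N(R)$ of $W$ with $W/N(R)$ a string C-group \cite[Sect.~2E]{MS02}, and
$R$ covers $P$ if and only if $N(R)\leq N(P)$, cf.\ \cite[Sect.~3.1]{CP18}.
A regular cover of $P$ is \emph{minimal} if it covers no other regular cover of $P$.
The \emph{mix} of $W/N$ and $W/L$ is $(W/N)\diamond(W/L):=W/(N\cap L)$.

For $0\leq i\leq j\leq d$ set $[i,j]:=\{i,\dots,j\}$. If $G$ is a quotient of $W$, then $G[i,j]$
stands for its subgroup generated by the images of $r_i,\dots,r_{j-1}$; thus $G[i,i]=1$.
We need two standard facts, \cite[Prop.~2E16(a) and Thm.~2E17]{MS02}.

\begin{lemma}\label{lem:ms}
Let $d\geq 2$, and let $G$ be a quotient of $W$ in which each $r_i$ has order~$2$.
\begin{enumerate}
\item[(a)] If $G[0,d-1]$ and $G[1,d]$ are string C-groups, and their intersection is
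$G[1,d-1]$, then $G$ is a string C-group.
\item[(b)] If $G$ maps onto a string C-group, generators to respective generators, and this
map is injective on $G[0,d-1]$, then $G$ is a string C-group. \qed
\end{enumerate}
\end{lemma}
By (a) and induction, such a group $G$ is a string C-group as soon as
\begin{equation}\label{eq:int}
G[i,j-1]\cap G[i+1,j]=G[i+1,j-1]\qquad\text{whenever } j\geq i+2 .
\end{equation}

It is convenient to view words in the $r_i$ as planar braids, as in M.~Khovanov's work on
twin groups \cite{Kh97}. Take $d+1$ \emph{strands} in the positions $0,\dots,d$, each named after
its initial position, and let the letter $r_i$ cross the strands currently in the positions
$i$ and $i+1$. This defines a homomorphism $\pi:W\to S_{d+1}$, which maps $W[i,j]$ onto the
symmetric group of $[i,j]$. Let $K=K_d:=\ker\pi$ and $K[i,j]:=K\cap W[i,j]$.

Let $T\subseteq[0,d]$ consist of $h+1$ strands. The \emph{restriction} $x|_T\in W_h$ of a word
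$x$ is obtained by erasing the other strands. That is, we keep only the letters that cross two
strands of $T$, and rewrite such a letter as $r_j$ if exactly $j$ strands of $T$ are to the left
of the crossing. A subword $r_ir_i$ becomes empty or $r_jr_j$. Two consecutive letters
$r_i$, $r_{i'}$ with $|i-i'|\geq 2$ do not affect each other's rewriting, and if both are kept,
then their new subscripts differ by at least $2$. Hence $x|_T$ depends only on the element
$x\in W$. Strands may be erased in stages, and
$(xy)|_T=x|_T\cdot y|_{T\pi(x)}$. Consequently $x\mapsto x|_T$ is a homomorphism $K_d\to K_h$, and
\begin{equation}\label{eq:conj}
(gxg^{-1})|_T=g|_T\cdot x|_{T\pi(g)}\cdot(g|_T)^{-1}\qquad\text{for }x\in K,\ g\in W.
\end{equation}

The group $K_1$ is trivial, and $K_2$ is infinite cyclic, generated by $(r_0r_1)^3$. For $x\in K$
and a triple $\tau\subseteq[0,d]$ define the \emph{winding number} $\omega_\tau(x)\in\ZZ$ by
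$x|_\tau=(r_0r_1)^{3\omega_\tau(x)}$. Then $\omega(x):=\sum_\tau\omega_\tau(x)e_\tau$ is a homomorphism from
$K$ to the free Abelian group with a basis $\{e_\tau\}$ indexed by the triples. By \eqref{eq:conj},
\begin{equation}\label{eq:wconj}
\omega_\tau(gxg^{-1})=\pm\,\omega_{\tau\pi(g)}(x).
\end{equation}
The sign depends only on $g$ and $\tau$, and it is $+$ if $\pi(g)$ is increasing on $\tau$.

Throughout, we set
\[
w:=(r_0r_1)^3,\qquad t:=(r_1r_2)^3 .
\]
Let $x\in K[i,j]$. The strands outside $[i,j]$ take part in no crossing, so $\omega_\tau(x)=0$ unless
$\tau\subseteq[i,j]$. For the same reason, if $|T|=4$ and $\tau:=T\cap[i,j]\neq T$, then
\begin{equation}\label{eq:res}
x|_T=\begin{cases}
w^{\omega_\tau(x)}&\text{if $|\tau|=3$ and the fourth element of $T$ is greater than $j$},\\
t^{\omega_\tau(x)}&\text{if $|\tau|=3$ and the fourth element of $T$ is less than $i$},\\
1&\text{if }|\tau|\leq 2 .
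\end{cases}
\end{equation}

Monodromy groups of pyramids are known to embed into wreath products, see
I.~Gleason and I.~Hubard \cite{GH18}, and also \cite{BMMOW14,PW18}.
We use this description in the following form.

\begin{lemma}\label{lem:pyr}
Let $R$ be an $h$-polytope, $k\geq 1$ and $d=h+k$. Then $N(\Pyr^kR)$ consists of the $x\in K_d$
such that $x|_T\in N(R)$ for all $(h+1)$-subsets $T\subseteq[0,d]$.
\end{lemma}
\begin{proof}
The face poset of $\Pyr^kR$ is the product of that of $R$ and the lattice of subsets of the $k$
apices. A flag goes from the least face to the greatest one in $d+1$ steps, numbered $0,\dots,d$.
Of these, $k$ steps add an apex, and the other $h+1$ steps run through a flag $\Phi$ of $R$.
So a flag is given by $\Phi$, the set $T$ of positions of the latter steps, and the positions
of the individual apices.

If the steps $i$ and $i+1$ of the flag are the steps $j$ and $j+1$ of $\Phi$, then $r_i$
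replaces $\Phi$ by $\Phi r_j$. Otherwise $r_i$ interchanges these two steps and keeps $\Phi$.
Thus $x\in W$ moves $T$ and the positions of the apices by $\pi(x)$, and replaces $\Phi$ by
$\Phi\cdot x|_T$. As an apex can occupy any position, the claim follows.
\end{proof}

\section{Pyramids over polyhedra}\label{sec:pyr}
Let $Q$ be a finite abstract polyhedron, $d\geq 4$, and $N:=N(\Pyr^{d-3}Q)$. We write $\equiv$ for
congruence modulo $N$ in $W_d$, and modulo $N(Q)$ in $W_3$. In this section $T$ always denotes
a $4$-subset of $[0,d]$. By Lemma~\ref{lem:pyr}, $N\leq K$, and elements $x,y\in K$ satisfy
$x\equiv y$ if and only if $x|_T\equiv y|_T$ for all $T$.

Recall that $p$ and $q$ are the orders of $w$ and $t$ in $\Mon(Q)$. Consider the lattice
\[
\Lambda:=\omega(K_3\cap N(Q))\leq\ZZ^4 .
\]
It contains $\omega(w^p)=pe_{012}$ and $\omega(t^q)=qe_{123}$. By \eqref{eq:wconj} it is invariant
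under a group of signed permutations that is transitive on the four coordinates.
Hence the four vectors $e_\tau$ have the same order $m=m(Q)$ in $\ZZ^4/\Lambda$, and $m$ divides
$\gcd(p,q)$.

Let $Z:=\{z\in K_3\mid\omega(z)=0\}$; it is a normal subgroup of $W_3$. Its elements can be
placed on any four strands without being seen by the other $4$-subsets.

\begin{lemma}\label{lem:loc}
Let $T\subseteq[i,j]$ and $z\in Z$. There is $x\in K[i,j]$ such that $x|_T=z$, $x|_{T'}=1$ for all
$4$-subsets $T'\neq T$ of $[0,d]$, and $\omega(x)=0$.
\end{lemma}
\begin{proof}
Choose $g\in W[i,j]$ with $T\pi(g)=[i,i+3]$. Let $y\in K[i,i+3]$ be obtained from
$(g|_T)^{-1}\,z\,g|_T\in Z$ by adding $i$ to all the subscripts. Then $\omega(y)=0$, and by
\eqref{eq:res} $y$ restricts trivially to each $4$-subset other than $[i,i+3]$.
By \eqref{eq:conj} and \eqref{eq:wconj}, we can take $x:=gyg^{-1}$.
\end{proof}

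The next two lemmas give the two directions of Theorem~\ref{th:crit}.

\begin{lemma}\label{lem:bad}
Let $s$ be a multiple of $m$ that is not divisible by $\gcd(p,q)$. There are $a\in K[0,d-1]$ and
$b\in K[1,d]$ such that
\[
a\equiv b,\qquad \omega(ab^{-1})=se_{123},\qquad a\notin W[1,d-1]\,N .
\]
\end{lemma}
\begin{proof}
As $se_{012}$ and $se_{123}$ lie in $\Lambda$, we can multiply $w^s$ and $t^s$ by elements of
$K_3\cap N(Q)$ so as to cancel their winding numbers. That is, each of $w^s$ and $t^s$ is congruent to an
element of $Z$.

Let $x:=(r_1r_2)^{3s}\in K[1,3]$, and $T_n:=\{1,2,3,n\}$ for $n\in\{0,4,5,\dots,d\}$.
By \eqref{eq:res}, $x|_{T_0}=t^s$, $x|_{T_n}=w^s$ for $n\geq 4$, and $x|_T=1$ for all other $T$.
Lemma~\ref{lem:loc} provides elements $x_n$, with $\omega(x_n)=0$, such that
$x_n|_{T_n}\equiv x|_{T_n}$ and $x_n|_T=1$ for $T\neq T_n$. We may take $x_d\in K[1,d]$, and
$x_n\in K[0,d-1]$ for $n\neq d$. Set
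\[
a:=x\prod_{n\neq d}x_n^{-1},\qquad b:=x_d .
\]
Then $a|_T\equiv b|_T$ for all $T$, so $a\equiv b$, and $\omega(ab^{-1})=\omega(x)=se_{123}$.

Suppose that $b\equiv c$ for some $c\in W[1,d-1]$. Then $c\in K[1,d-1]$. With
$\gamma:=\omega_{123}(c)$, we get from \eqref{eq:res} that
\[
t^\gamma=c|_{T_0}\equiv b|_{T_0}=1,\qquad w^\gamma=c|_{T_d}\equiv b|_{T_d}\equiv w^s .
\]
Thus $q$ divides $\gamma$ and $p$ divides $\gamma-s$. So $\gcd(p,q)$ divides $s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:good}
Let $j\geq i+2$ and $M:=[i+1,j-1]$. Let $a\in K[i,j-1]$ and $b\in K[i+1,j]$ satisfy $a\equiv b$.
\begin{enumerate}
\item[(a)] For each triple $\tau\subseteq M$, the number $m$ divides $\omega_\tau(a)-\omega_\tau(b)$.
\item[(b)] Suppose that for each triple $\tau\subseteq M$ an integer $n_\tau$ is given, such that $q$
divides $\omega_\tau(a)+pn_\tau-\omega_\tau(b)$. Then there is $c\in K[i+1,j-1]$ with $c\equiv a$ and
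$\omega_\tau(c)=\omega_\tau(a)+pn_\tau$ for all these $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, $\langle w\rangle\cap\langle t\rangle=1$ in $\Mon(Q)$. Indeed, an element of this
intersection keeps the vertex and the $2$-face of any flag $\Phi$, and so sends $\Phi$ to $\Phi$ or to
$\Phi r_1$. The latter is impossible for a power of $r_0r_1$, as the flags of a polygon form a cycle
of even length.

If $i,j\in T$, then $a|_T\in\langle w\rangle$ and $b|_T\in\langle t\rangle$ by \eqref{eq:res}. Therefore
\begin{equation}\label{eq:both}
a|_T\equiv b|_T\equiv 1\qquad\text{whenever } i,j\in T .
\end{equation}
Taking $T=\{i,j\}\cup\sigma$ for a pair $\sigma\subseteq M$, we see that $p$ divides
$\omega_{\{i\}\cup\sigma}(a)$.

Now let $\tau\subseteq M$ be a triple, and $T:=\{i\}\cup\tau$. Then $(ab^{-1})|_T\in K_3\cap N(Q)$,
so its four winding numbers form a vector in $\Lambda$. Three of them come from the triples
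$\{i\}\cup\sigma$. On these $b$ has winding number $0$, so these three coordinates are divisible by
$p$. As $p\ZZ^4\leq\Lambda$, the fourth coordinate $\omega_\tau(a)-\omega_\tau(b)$ is divisible by $m$.
This proves (a).

For (b), given a triple $\tau\subseteq M$, choose $g\in W[i+1,j-1]$ such that $\pi(g)$ maps $\tau$
increasingly onto $[i+1,i+3]$, and set $x_\tau:=g(r_{i+1}r_{i+2})^3g^{-1}$. Then
$\omega(x_\tau)=e_\tau$. By \eqref{eq:conj} and \eqref{eq:res}, for $T\subseteq M$ the element
$x_\tau|_T$ is trivial or conjugate to $w$, and so $x_\tau^p|_T\equiv 1$.
Let $a'\in K[i+1,j-1]$ be obtained from $a|_M$ by adding $i+1$ to all the subscripts; thus $a'$ and $a$
have the same restriction to any subset of $M$. The element
\[
c:=a'\prod_{\tau\subseteq M}x_\tau^{\,pn_\tau}\in K[i+1,j-1]
\]
has the required winding numbers. We have to show that $c|_T\equiv a|_T$, or equivalently
$c|_T\equiv b|_T$, for each $T$. For $T\subseteq M$ this is clear.

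Let $\tau:=T\cap M$ be a triple. If the fourth element of $T$ is at least $j$, then by \eqref{eq:res}
$c|_T=w^{\omega_\tau(c)}\equiv w^{\omega_\tau(a)}=a|_T$. If it is at most $i$, then
$c|_T=t^{\omega_\tau(c)}\equiv t^{\omega_\tau(b)}=b|_T$.

Finally, let $|T\cap M|\leq 2$, so that $c|_T=1$. If $i\notin T$, then $a|_T=1$. If $j\notin T$, then
$b|_T=1$. Otherwise \eqref{eq:both} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
If $m\neq\gcd(p,q)$, then Lemma~\ref{lem:bad} with $s=m$ shows that \eqref{eq:ip} fails in $W/N$.

Let $m=\gcd(p,q)$. We verify \eqref{eq:int}. Suppose that $a\in W[i,j-1]$ and $b\in W[i+1,j]$ satisfy
$a\equiv b$. Then $\pi(a)=\pi(b)$, and this permutation moves only points of $[i+1,j-1]$.
Multiplying $a$ and $b$ by the same element of $W[i+1,j-1]$, we may assume that $a,b\in K$.
By Lemma~\ref{lem:good}(a), integers $n_\tau$ as in Lemma~\ref{lem:good}(b) exist.
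Hence $a$ is congruent to an element of $W[i+1,j-1]$, as required.
\end{proof}

It remains to find convex polyhedra with $m\neq\gcd(p,q)$. By the \emph{valencies} of $Q$
we mean the degrees of its vertices and the numbers of sides of its $2$-faces.

\begin{lemma}\label{lem:ell}
Let $\ell\geq 4$ be a valency of $Q$ that is not divisible by $3$ and is coprime to all the other
valencies. Suppose that each $\ell$-gon of $Q$ has exactly one vertex of degree $\ell$, and that each vertex of
degree $\ell$ lies on exactly one $\ell$-gon. Then $\ell$ divides $\gcd(p,q)$, but does not divide $m$.
\end{lemma}
\begin{proof}
Choose $f\geq 1$ coprime to $\ell$ such that $3f$ is divisible by all the other valencies. The
nontrivial cycles of $w^f$ on the flags have length $\ell$, and there are two of them for each $\ell$-gon.
Similarly, $t^f$ has two $\ell$-cycles for each vertex of degree $\ell$, and fixes the remaining flags.
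In particular, $\ell$ divides $p$ and $q$.

An $\ell$-gon and its vertex of degree $\ell$ lie in exactly two common flags, $\Phi$ and $\Phi r_1$.
These belong to different cycles of $w^f$, and to different cycles of $t^f$. Thus each $\ell$-cycle of
either permutation meets exactly one $\ell$-cycle of the other, in exactly one point. The product of
two $\ell$-cycles with one common point is a $(2\ell-1)$-cycle. Hence
\[
y:=(w^ft^f)^{2\ell-1}(w^ft^{-f})^{2\ell-1}\in K_3\cap N(Q),\qquad
\omega(y)=2f(2\ell-1)\,e_{012}.
\]
So $m$ divides $2f(2\ell-1)$, which is not a multiple of $\ell$.
\end{proof}

The $2$-faces of $Q_0$, with the inequalities defining them, are
\begin{align*}
F_1&=346\ \ (2x+y+2z\leq 4),& F_3&=145\ \ (z\geq 0),& F_5&=236\ \ (z\leq 1),\\
F_2&=456\ \ (x+2y-2z\leq 2),& F_4&=1234\ \ (y\geq 0),& F_6&=1265\ \ (x\geq 0).
\end{align*}
We have $i\in F_j$ if and only if $j\in F_i$. So $Q_0$ is self-dual, and hence so is $P_d$.
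Taking a pyramid adds one vertex and one facet, so $P_d$ has $d+3$ of each.

The valencies of $Q_0$ are $3$ and $4$. Its vertices of degree $4$ are $4$ and $6$. Of these, the
quadrilateral $F_4$ contains only $4$, and the quadrilateral $F_6$ contains only $6$. Thus
Lemma~\ref{lem:ell} applies, with $\ell=4$ and $f=1$, and gives
\begin{equation}\label{eq:Q0}
p=q=4,\qquad m(Q_0)\text{ divides }2 .
\end{equation}
By Theorem~\ref{th:crit}, $\Mon(P_d)$ is not a string C-group. This proves Theorem~\ref{th:main}
except for its last sentence.

\section{Another proof in dimension $4$}\label{sec:four}
For $P_4$ an element violating \eqref{eq:ip} can be written down and checked without the use of strands.
Let $u:=(r_2r_3)^3$, and
\[
a:=(wt)^7(w^{-1}t)^7\in\langle r_0,r_1,r_2\rangle,\qquad
b:=(tu)^7(tu^{-1})^7\in\langle r_1,r_2,r_3\rangle .
\]

\begin{lemma}\label{lem:four}
In $\Mon(P_4)$ one has $a=t^2b^{-1}$ and $a\notin\langle r_1,r_2\rangle$.
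\end{lemma}
\begin{proof}
The facets of $P_4$ are $Q_0$, two square pyramids and four tetrahedra. The element $t$ moves a flag
only if its vertex has degree $4$ in its facet. There are two kinds of such flags. Let $X$ consist of
the flags with the facet $Q_0$ and the vertex $4$ or $6$. Let $Y$ consist of the flags whose facet is a
square pyramid and whose vertex is the apex of $P_4$. All the cycles of $t$ on $X\cup Y$ have length $4$.

We compute $a$ facet by facet. On $Q_0$ the nontrivial cycles of $w^{\pm1}t$ have length $7$, as in the
proof of Lemma~\ref{lem:ell}, so $a$ is trivial there. On a tetrahedron $w$ and $t$ are trivial. On a
square pyramid $w$ and $t$ have disjoint supports, so they commute, and $a$ acts as $t^{14}=t^2$.
Thus $a$ acts as $t^2$ on $Y$, and fixes all other flags.

We compute $b$ on the vertex figures, where $t$ and $u$ play the roles of $w$ and $t$. The vertex figure
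is $Q_0$ at the apex, a square pyramid at $4$ and at $6$, and a tetrahedron at the other vertices.
The same argument shows that $b$ acts as $t^2$ on $X$, and fixes all other flags. Hence $ab=t^2$.

Each orbit of $\langle r_1,r_2\rangle$ on $X\cup Y$ is a copy of the set of flags of a square.
So an element of this group that is trivial on $X$ is trivial on $Y$, and cannot be equal to $a$.
\end{proof}

\section{The case of at most $d+2$ vertices}\label{sec:small}
A convex $d$-polytope with at most $d+2$ vertices has the form $\Pyr^kR$, with $k\geq 0$ and $R$ a
simplicial convex polytope \cite[Sect.~6.1]{Gr03}. Passing to the dual polytope only reverses the order of the
generators of the monodromy group. Therefore Theorem~\ref{th:small} is a consequence of the following
statement, which involves several polytopes at once to make the induction work.

\begin{prop}\label{prop:simp}
Let $\mathcal{F}$ be a nonempty finite family of $d$-polytopes, each of the form $\Pyr^kR$, with
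$k\geq 0$ and $R$ a simplicial convex polytope. Then the mix
$G:=W/\bigcap_{P\in\mathcal{F}}N(P)$ of their monodromy groups is a string C-group.
\end{prop}
\begin{proof}
We use induction on $d$, the case $d\leq 2$ being clear. The groups $G[0,d-1]$ and $G[1,d]$ are the
mixes of the monodromy groups of all the facets, respectively all the vertex figures, of the members of
$\mathcal{F}$. A facet of $\Pyr^kR$ is a simplex or $\Pyr^{k-1}R$. A vertex figure is
$\Pyr^{k-1}R$ or the $k$-fold pyramid over a vertex figure of $R$, and vertex figures of $R$ are simplicial.
So both groups are string C-groups by induction. By Lemma~\ref{lem:ms}(a), it suffices to show that if
$a\in W[0,d-1]$ and $b\in W[1,d]$ have the same image in $G$, then this image lies in $G[1,d-1]$.

Each member of $\mathcal{F}$ has a facet that is a simplex. The flags containing it correspond to the orderings
of its $d$ vertices, and $a$ acts on these by permuting the positions according to $\pi(a)$.
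As $b$ keeps the vertex of each flag, $\pi(a)$ fixes $0$. Multiplying $a$ and $b$ by the same element of
$W[1,d-1]$, we may assume that $a\in K[0,d-1]$.

Note that $K_h[0,h-1]$ acts trivially on the flags of any simplicial $h$-polytope. If all the members
of $\mathcal{F}$ are simplicial, then $a$ is trivial in $G$, and we are done. Otherwise some member
has $k\geq 1$, and so $b\in K$ by Lemma~\ref{lem:pyr}. Let $c:=b|_{[0,d-1]}$, viewed as an element of
$K[0,d-1]$. The strand $0$ takes part in no crossing of $b$, so $c\in K[1,d-1]$.

We claim that $a$ and $c$ act in the same way on each $\Pyr^kR\in\mathcal{F}$. If $k=0$, then both act
trivially. Let $k\geq 1$, $h:=d-k$, and let $T\subseteq[0,d]$ have $h+1$ elements. If $d\notin T$, then
$c|_T=b|_T$, which is congruent to $a|_T$ modulo $N(R)$. If $d\in T$, then both $a|_T$ and $c|_T$ lie in
$K_h[0,h-1]\leq N(R)$. Now the claim follows from Lemma~\ref{lem:pyr}.
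\end{proof}

\begin{problem}
The polytopes $P_d$ are not vertex-transitive, whereas the tomotope is an abstract uniform polytope.
Is $\Mon(P)$ a string C-group for every convex uniform polytope $P$? Our results do not decide this.
\end{problem}

\section{Mixes and minimal regular covers}\label{sec:mix}
We finish the proof of Theorem~\ref{th:main} by constructing two finite regular covers of $P_d$ that
do not cover a common one. We keep the notation of Section~\ref{sec:pyr}, with $Q=Q_0$; thus
$N=N(P_d)$ and $p=q=4$. The first cover is given by
\[
N_1:=\{x\in N\mid \text{all the $\omega_\tau(x)$ are divisible by }4\}.
\]
This subgroup has finite index in $W$, and it is normal by \eqref{eq:wconj}.

\begin{lemma}\label{lem:N1}
The group $G_1:=W/N_1$ is a string C-group.
\end{lemma}
\begin{proof}
We verify \eqref{eq:int}. Let $a\in W[i,j-1]$ and $b\in W[i+1,j]$ satisfy $ab^{-1}\in N_1$. As in the
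proof of Theorem~\ref{th:crit}, we may assume that $a,b\in K$. Then $\omega(a)$ and $\omega(b)$ agree
modulo $4$, so Lemma~\ref{lem:good}(b) applies with all $n_\tau=0$. It gives $c\in K[i+1,j-1]$ with
$ac^{-1}\in N$, and $\omega_\tau(c)=\omega_\tau(a)$ for $\tau\subseteq[i+1,j-1]$.

For any other triple $\tau$ we have $\omega_\tau(c)=0$. Moreover, $\tau$ is not contained in both
$[i,j-1]$ and $[i+1,j]$, so one of $\omega_\tau(a)$ and $\omega_\tau(b)$ vanishes. Thus $4$ divides
$\omega_\tau(a)$, and $ac^{-1}\in N_1$.
\end{proof}

For the second cover, let $E:=G_1[0,d-1]\times\langle\rho\rangle$, with $\rho$ of order $2$.
Taking $\rho$ as the last generator makes $E$ a finite string C-group of rank $d$.
Write $E=W/L$, and consider the mix
\[
G_2:=\Mon(P_d)\diamond E=W/N_2,\qquad N_2:=N\cap L .
\]
As $W[0,d-1]\cap L=W[0,d-1]\cap N_1\leq N$, the projection $G_2\to E$ is injective on $G_2[0,d-1]$.
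By Lemma~\ref{lem:ms}(b), $G_2$ is a finite string C-group.

\begin{lemma}\label{lem:N2}
There is $y\in N_2$ with $\omega(y)=6e_{123}$.
\end{lemma}
\begin{proof}
By the proof of Lemma~\ref{lem:ell}, on each nontrivial orbit of $\langle w,t\rangle$ on the flags of
$Q_0$ the elements $w$ and $t$ act as two $4$-cycles with one common point. These actions are isomorphic to one
another, so the image of $\langle w,t\rangle$ in $\Mon(Q_0)$ is a transitive subgroup of $S_7$. It is
primitive, as $7$ is a prime, and it contains the $3$-cycle $[w,t]$. Hence it contains $A_7$, and the commutator subgroup of
$\langle w,t\rangle$, which lies in $Z$, maps onto $A_7$. Choose $z$ in this commutator subgroup acting as a $3$-cycle on three
of the four points moved by the double transposition $t^2$. Then $t^2$, $(t^2)^z$ and $(t^2)^{z^2}$ act as
the three involutions of a Klein four-group, and so
\[
t^2\,(t^2)^z\,(t^2)^{z^2}\in N(Q_0).
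\]

Let $\tau:=[d-2,d]$ and $v:=(r_{d-2}r_{d-1})^6$. As $\rho$ is central in $E$, we have $v\in L$.
By \eqref{eq:res}, $v|_T=t^2$ for the $4$-subsets $T\supset\tau$, and $v|_T=1$ for the other ones. A product of
elements from Lemma~\ref{lem:loc} gives $x\in K$ with $x|_T=z$ for all $T\supset\tau$. Set
$y':=v\,v^x\,v^{x^2}$. Then $y'\in L$, since $L$ is normal, and $y'\in N$ by Lemma~\ref{lem:pyr}.
Also, $\omega(y')=3\,\omega(v)=6e_\tau$. By \eqref{eq:wconj}, a suitable conjugate $y$ of $y'$ is as required.
\end{proof}

Let $R_1$ and $R_2$ be the regular polytopes with the groups $G_1$ and $G_2$. Both are finite and cover
$P_d$. Suppose that some regular cover $R$ of $P_d$ is covered by both of them, that is,
\[
N_1N_2\leq N(R)\leq N .
\]
By \eqref{eq:Q0} we can apply Lemma~\ref{lem:bad} with $s=2$; let $a$ and $b$ be the resulting
elements. With $y$ as in Lemma~\ref{lem:N2}, the element $ab^{-1}y^{-1}$ lies in $N$, and
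$\omega(ab^{-1}y^{-1})=-4e_{123}$. So it lies in $N_1$, and $ab^{-1}\in N_1N_2\leq N(R)$.
The intersection property of $W/N(R)$ now gives
\[
a\in W[1,d-1]\,N(R)\subseteq W[1,d-1]\,N,
\]
contrary to Lemma~\ref{lem:bad}.

Being finite, each of $R_1$ and $R_2$ covers a finite minimal regular cover of $P_d$. By what we have just shown,
these two minimal covers are not isomorphic. This completes the proof of Theorem~\ref{th:main}. \qed

\begin{thebibliography}{99}

\bibitem{BMMOW14}
L.~W. Berman, M.~Mixer, B.~Monson, D.~Oliveros, and G.~Williams.
The monodromy group of the $n$-pyramid.
\emph{Discrete Math.}, 320, 2014.

\bibitem{BMOW15}
L.~W. Berman, B.~Monson, D.~Oliveros, and G.~Williams.
The monodromy group of a truncated simplex.
\emph{J. Algebraic Combin.}, 42, 2015.

\bibitem{BMOW18}
L.~W. Berman, B.~Monson, D.~Oliveros, and G.~Williams.
Fully truncated simplices and their monodromy groups.
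\emph{Adv. Geom.}, 18, 2018.

\bibitem{CMW}
G.~Cunningham, M.~Mixer, and G.~Williams.
Reflexible covers of prisms.

\bibitem{CP18}
G.~Cunningham and D.~Pellicer.
Open problems on $k$-orbit polytopes.
\emph{Discrete Math.}, 341, 2018. arXiv:1608.07993.

\bibitem{GH18}
I.~Gleason and I.~Hubard.
Products of abstract polytopes.
\emph{J. Combin. Theory Ser. A}, 157, 2018. arXiv:1603.03585.

\bibitem{Gr03}
B.~Gr\"unbaum.
\emph{Convex Polytopes}. Springer, second edition, 2003.

\bibitem{Kh97}
M.~Khovanov.
Doodle groups.
\emph{Trans. Amer. Math. Soc.}, 349, 1997.

\bibitem{MS02}
P.~McMullen and E.~Schulte.
\emph{Abstract Regular Polytopes}. Cambridge University Press, 2002.

\bibitem{MPW12}
B.~Monson, D.~Pellicer, and G.~Williams.
The tomotope.
\emph{Ars Math. Contemp.}, 5, 2012.

\bibitem{MPW14}
B.~Monson, D.~Pellicer, and G.~Williams.
Mixing and monodromy of abstract polytopes.
\emph{Trans. Amer. Math. Soc.}, 366, 2014.

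\bibitem{MoS14}
B.~Monson and E.~Schulte.
Finite polytopes have finite regular covers.
\emph{J. Algebraic Combin.}, 40, 2014. arXiv:1209.1167.

\bibitem{PW18}
D.~Pellicer and G.~Williams.
Pyramids over regular 3-tori.
\emph{SIAM J. Discrete Math.}, 32, 2018.

\end{thebibliography}
\end{document}
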